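\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Examples}
\newtheorem{exone}[theorem]{Example}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\sm}{\smallsetminus}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
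\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}
\title{When the elementary class of a subset of the monster model is an orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a relation $\DD$ on the monster model $\MM$ of a complete theory, let $o(\DD)$ be its orbit under automorphisms and let $e(\DD)$ consist of the $\DD'$ with $(\MM,\DD')\equiv(\MM,\DD)$. D.~Zambella asked when $e(\DD)=o(\DD)$. We give necessary and sufficient conditions for the $H$-structures and the lovely pairs of every geometric theory. In particular the equality fails for lovely pairs of $\SU$-rank one, as conjectured by E.~Casanovas and L.~J.~Corredor. We also confirm their conjecture that the equality may hold over parameters and fail over the empty set; one parameter is enough. Finally, the general question has no absolute answer: for an explicit countable theory, $e(\DD)=o(\DD)$ is equivalent to the negation of the continuum hypothesis.
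\end{abstract}

\section{Subsets of the monster model}

Throughout, $T$ is a complete theory with infinite models in a language $L$, $|T|=|L|+\aleph_0$, and $\lambda>|T|$ is strongly inaccessible. The monster model $\MM$ is the saturated model of $T$ of cardinality $\lambda$, and \emph{small} means of cardinality less than $\lambda$. Unless we say otherwise, types, definable sets and algebraic closure refer to $L$, and definable sets may use parameters.

\begin{defi}
For $\DD\subseteq\MM^n$ and a small set $A\subseteq\MM$, put
\begin{itemize}
\item $o(\DD/A)=\{f(\DD)\mid f\in\mathrm{Aut}(\MM/A)\}$,
\item $e(\DD/A)=\{\DD'\subseteq\MM^n\mid(\MM,\DD')\equiv_A(\MM,\DD)\}$.
\end{itemize}
We drop $A$ if it is empty. The relation $\DD$ is \emph{saturated} if $(\MM,\DD)$ is saturated.
\end{defi}

These definitions are due to D.~Zambella~\cite{Z}. Existence and uniqueness of saturated models give the following.

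\begin{fact}[{\cite[Remarks 1.4 and 1.5]{CC}}]\label{sat}
The saturated members of $e(\DD/A)$ form exactly one orbit over $A$. Hence $e(\DD/A)=o(\DD/A)$ if and only if all members of $e(\DD/A)$ are saturated, and $e(\DD)=o(\DD)$ implies $e(\DD/A)=o(\DD/A)$.
\end{fact}

Zambella's question on the meaning of $e(\DD)=o(\DD)$ was taken up by E.~Casanovas and L.~J.~Corredor in~\cite{CC}. They studied a geometric theory $T$ together with its saturated $H$-structure $(\MM,\HH)$ and its saturated lovely pair $(\MM,\PP)$. Their main theorem says that $e(\HH)\neq o(\HH)$ if $T$ has $\SU$-rank one. They proved $e(\PP)\neq o(\PP)$ in $U$-rank one and conjectured it in $\SU$-rank one. For o-minimal $T$ they found some sufficient conditions for each equality and others for its failure. They also conjectured that the last implication of Fact~\ref{sat} cannot be reversed. We know of no later progress on these problems.

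We settle the question for both expansions and all geometric theories, in languages of any size. By Theorems~\ref{H} and~\ref{P}:
\begin{itemize}
\item $e(\HH)=o(\HH)$ if and only if the pregeometry of $T$ is trivial, $\acl(a)\sm\acl(\emptyset)$ is finite for every element $a$, and for every non-algebraic $1$-type $p$ over a small set there is an infinite definable set of realizations of $p$.
\item $e(\PP)=o(\PP)$ if and only if the pregeometry of $T$ is trivial and for every such $p$ there is an infinite definable set each of whose elements is interalgebraic with a realization of $p$.
\end{itemize}
It follows in Section~\ref{cases} that both equalities fail in all simple geometric theories, which proves the first conjecture. The o-minimal case is completed there too. Section~\ref{general} is independent of the other sections and deals with arbitrary relations. It proves the second conjecture (Theorem~\ref{param}) and shows that no set-theoretically absolute condition on $T$ and $\Th(\MM,\DD)$ characterizes $e(\DD)=o(\DD)$ in general (Theorem~\ref{CH}).

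\section{Geometric theories}

From here to the end of Section~\ref{cases}, $T$ is \emph{geometric}: $\acl$ has the exchange property and $\exists^\infty$ is eliminated. Dimension, independent sets and the relation $\ind$ are those of the pregeometry $(\MM,\acl)$.

$H$-structures go back to A.~Dolich, C.~Miller and C.~Steinhorn~\cite{DMS}, and lovely pairs to B.~Poizat~\cite{Po} and to I.~Ben-Yaacov, A.~Pillay and E.~Vassiliev~\cite{BPV}. For geometric theories both were developed by A.~Berenstein and E.~Vassiliev~\cite{BV10,BV16}. Let $M\models T$ and $X\subseteq M$, and assume that every non-algebraic $1$-type over a finite $B\subseteq M$ is realized both in $X$ and in $M\sm\acl(BX)$. Then $(M,X)$ is an \emph{$H$-structure} if $X$ is independent, and a \emph{lovely pair} if $X\preceq M$. Each of the two classes has a complete theory, with monster models $(\MM,\HH)$ and $(\MM,\PP)$ respectively. In this section $\XX$ is either $\HH$ or $\PP$, and $\XX(A)=\XX\cap A$.

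\begin{defi}
Let $X\subseteq\MM$.
\begin{enumerate}
\item $X$ is \emph{dense} if it meets every infinite definable subset of $\MM$.
\item $X$ is \emph{sparse} if the following holds. Whenever $Y\subseteq\MM$ is infinite and definable, and $\psi(x,\bar z)$ is a formula with parameters such that $\psi(\MM,\bar b)$ is finite for all $\bar b$, there is $y\in Y$ with $\models\neg\psi(y,\bar h)$ for all tuples $\bar h$ from $X$.
\end{enumerate}
\end{defi}

These are the density and extension axioms of the two theories. A subset of a sparse set is sparse. The next statement collects all that we use about the two expansions. It rests on~\cite{BV10,BV16}, and we refer to~\cite{CC} for the exact form.

\begin{fact}\label{known}
\leavevmode
\begin{enumerate}
\item $e(\HH)$ consists of the independent subsets of $\MM$ that are dense and sparse. $e(\PP)$ consists of the algebraically closed subsets that are dense and sparse.
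\item $\XX'\in e(\XX)$ is saturated if and only if, for every small $B$, every non-algebraic $p\in S_1(B)$ is realized both in $\XX'$ and in $\MM\sm\acl(B\XX')$.
\item If $\XX'\in e(\XX)$, $A$ is small, $\XX'\cap A=\XX(A)$, $A\ind_{\XX(A)}\XX$ and $A\ind_{\XX(A)}\XX'$, then $\XX'\in e(\XX/A)$.
\end{enumerate}
\end{fact}

Item 1 is the axiomatization in \cite[2.3--2.5 and 5.2--5.4]{CC}; a dense algebraically closed set is an elementary submodel by the Tarski--Vaught test. Item 2 is \cite[Lemmas 2.6 and 5.6]{CC}. Item 3 reduces to finite $A$ by finite character, and is then \cite[Propositions 2.2 and 5.2]{CC} applied to $\omega$-saturated elementary extensions of the two structures.

Call a small set $N$ \emph{good} if $(N,\XX(N))\preceq(\MM,\XX)$. Every small set is contained in a good one. By elementarity, a good $N$ is algebraically closed, $N\ind_{\XX(N)}\XX$, and every infinite $N$-definable subset of $\MM$ has infinitely many points in $\XX(N)$.

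\begin{lemma}\label{add}
Let $N$ be good and let $J$ be independent over $N\XX$. Put $\XX'=\HH\cup J$ if $\XX=\HH$, and $\XX'=\acl(\PP J)$ if $\XX=\PP$. If $\XX'$ is sparse, then $\XX'\in e(\XX/N)$.
\end{lemma}
\begin{proof}
$\XX'$ contains $\XX$, so it is dense and belongs to $e(\XX)$. Since $N\ind_\XX J$, transitivity gives $N\ind_{\XX(N)}\XX'$. Moreover $\XX'\cap N=\XX(N)$: in the first case $J\cap N=\emptyset$, and in the second $\XX'\cap N\subseteq\acl(\PP(N))=\PP(N)$. Now use Fact~\ref{known}(3).
\end{proof}

Write $a\sim b$ if $\acl(a)=\acl(b)$. Let $[a]$ be the class of $a$ and let $[S]=\bigcup_{a\in S}[a]$. If $a\notin\acl(\emptyset)$, then $[a]=\acl(a)\sm\acl(\emptyset)$. A \emph{correspondence} is a formula $\chi(x,y)\in L$ such that $\chi(a,\MM)$ and $\chi(\MM,a)$ are finite for all $a$. We put $\chi(S)=\bigcup_{a\in S}\chi(a,\MM)$. Correspondences are closed under finite disjunction and composition, and $[S]=\bigcup_\chi\chi(S)$.

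\begin{defi}
\leavevmode
\begin{enumerate}
\item $T$ is \emph{trivial} if $\acl(S)=\acl(\emptyset)\cup[S]$ for all $S\subseteq\MM$.
\item $T$ has the \emph{interior property} if $p(\MM)$ contains an infinite definable set for every non-algebraic complete $1$-type $p$ over a small set.
\item $T$ has the \emph{weak interior property} if $[p(\MM)]$ contains an infinite definable set for every such $p$.
\end{enumerate}
\end{defi}

\begin{remark}\label{local}
By compactness and elimination of $\exists^\infty$, $p(\MM)$ contains an infinite definable set if and only if there is $\varphi(x,\bar z)\in L$ such that each formula of $p$ is implied by a non-algebraic instance of $\varphi$. So it is enough to test the interior property over sets of size at most $|T|$. In this form it resembles the strong honest definitions of A.~Chernikov and P.~Simon~\cite{CS}.
\end{remark}

There are two ways to spoil the condition of Fact~\ref{known}(2): deleting points from $\XX$ and adding points to it. We begin with deletion. The idea of omitting a type in the predicate appears in the proof of \cite[Theorem 3.1]{CC}.

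\begin{prop}\label{delete}
Assume $e(\XX/A)=o(\XX/A)$ for some small set $A$.
\begin{enumerate}
\item If $\XX=\HH$, then $T$ has the interior property.
\item If $\XX=\PP$ and $T$ is trivial, then $T$ has the weak interior property.
\end{enumerate}
\end{prop}
\begin{proof}
Put $S^*=S$ in case 1 and $S^*=[S]$ in case 2. This operation is idempotent, commutes with unions and preserves smallness. If $S$ is definable, $S^*$ is the union of a small family of definable sets.

\emph{Claim.} If $N\supseteq A$ is good and $q\in S_1(N)$ is non-algebraic, there is an infinite definable $Y$ such that $Y\cap\XX(N)=\emptyset$ and $Y\sm q(\MM)^*$ is small.

The set $q(\MM)^*$ is $N$-invariant and disjoint from $N$. Let $\XX'=\XX\sm q(\MM)^*$, so that $\XX(N)\subseteq\XX'\subseteq\XX$. Then $\XX'$ is sparse. In case 1 it is independent. In case 2 it is a union of $\sim$-classes containing $\acl(\emptyset)$, so it is algebraically closed by triviality. If $\XX'$ were dense, Fact~\ref{known} would make it a member of $e(\XX/N)$, and a non-saturated one since it contains no realization of $q$. This contradicts the assumption.

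Hence there is an infinite definable $Y$ with $Y\cap\XX\subseteq q(\MM)^*$. In particular $Y\cap\XX(N)=\emptyset$. Let $Y$ be defined over $\bar d$. If $a\in Y\sm\acl(N\bar d)$, then $\tp(a/N\bar d)$ has a realization in $Y\cap\XX$, and so $a\in q(\MM)^*$ by invariance. This proves the claim.

Now let $p$ be a non-algebraic $1$-type over a small set. Extending $p$, we may assume that its domain is good and contains $A$. Take $Y$ as in the claim for $p$. The set $S=Y^*\sm p(\MM)^*$ is contained in $(Y\sm p(\MM)^*)^*$, so it is small. It remains to find an infinite definable subset of $Y^*$ that avoids $S$.

For $\alpha<(2^{|S|+\aleph_0})^+$ we choose inductively a good set $N_\alpha$ and an infinite definable $Y_\alpha\subseteq Y^*$ disjoint from $\XX(N_\alpha)$. Let $N_\alpha$ contain $A$ and the parameters of $Y$ and of all $Y_\beta$, $\beta<\alpha$. Apply the claim to a non-algebraic type over $N_\alpha$ containing $x\in Y$. We get an infinite definable set $Y'$, disjoint from $\XX(N_\alpha)$, with $Y'\sm Y^*$ small. Since $|Y'|=\lambda$, one of the definable sets whose union is $Y^*$ has infinite intersection with $Y'$. Let $Y_\alpha$ be this intersection.

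There are $\beta<\alpha$ with $Y_\beta\cap S=Y_\alpha\cap S$. Then $Y_\beta\sm Y_\alpha$ is a definable subset of $Y^*\sm S\subseteq p(\MM)^*$. It is infinite, because it contains $Y_\beta\cap\XX(N_\alpha)$.
\end{proof}

In \cite[Propositions 4.1 and 5.11]{CC} the predicate is enlarged until it has small codimension in $\MM$, using o-minimality and a definable binary operation. We do this only inside the closure of one suitably chosen type. Then non-triviality is the only hypothesis needed.

\begin{prop}\label{nontrivial}
If $T$ is not trivial, then $e(\XX/A)\neq o(\XX/A)$ for every small set $A$.
\end{prop}
\begin{proof}
Fix a good $N\supseteq A$. There are an element $c$ and a finite set with at least two elements that is minimal with $c$ in its algebraic closure. Write this set as a disjoint union $E\cup\{a,b\}$. Then $a,b,c$ are pairwise independent over $E$, and each of them is algebraic over $E$ and the other two. Conjugating over $E$, we may assume $a\notin\acl(NE)$. By Fact~\ref{known}(2) there are realizations $b_i$, $i<\omega$, of $\tp(b/Ea)$ that are independent over $NEa\XX$. Put
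\[
C=N\cup E\cup\{b_i\mid i<\omega\},\qquad p=\tp(a/C),\qquad Z=\acl(C\cup\XX\cup p(\MM)).
\]
By exchange $p$ is non-algebraic. If $a'\models p$ and $i<\omega$, there is $c'$ with $a'b_ic'\equiv_E abc$, and then
\begin{equation}\label{tri}
\acl(Cc')=\acl(Ca')\quad\text{and}\quad b_i\in\acl(Ea'c').
\end{equation}

Call a subset of $Z$ \emph{admissible} if it is independent over $C\XX$. We will find an admissible $J$ satisfying the following requirements:
\begin{itemize}
\item[(i)] $a'\in\acl(C\XX J)$, for each $a'\models p$;
\item[(ii)] $Y\not\subseteq\acl(F\XX J)$, for each finite $F\supseteq E$ and each infinite $F$-definable $Y\subseteq\MM$.
\end{itemize}
This suffices. The set $\XX'$ of Lemma~\ref{add} is sparse by (ii), so it lies in $e(\XX/N)$. By (i) and Fact~\ref{known}(2) it is not saturated.

There are $\lambda$ requirements, and unions of chains of admissible sets are admissible. So it is enough to prove that, given one requirement and a small admissible $J_0$, we can add finitely many elements to $J_0$, keeping it admissible, so that every admissible superset satisfies the requirement. For (i), add $a'$ unless it is already in $\acl(C\XX J_0)$.

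Consider $F$ and $Y$ as in (ii). Take a finite $Z_0\subseteq Z$ with $\dim(F/Z_0)=\dim(F/Z)$ and add to $J_0$ a basis of $Z_0$ over $C\XX J_0$. Thus we may assume $F\ind_{C\XX J_0}Z$. If $J_0\subseteq J'\subseteq J$ are admissible, it follows that $J\sm J'$ is independent over $FC\XX J'$, and therefore
\[
\acl(F\XX J)\cap\acl(FC\XX J')=\acl(F\XX J').
\]
By Fact~\ref{known}(2), choose $y\in Y\sm\acl(FC\XX J_0)$. If $y\notin\acl(FZ)$, then $y$ witnesses the requirement for every admissible $J$. So assume $y\in\acl(FZ)$. By the last displayed equation, it suffices to find an admissible $J'\supseteq J_0$ with $J'\sm J_0$ finite and
\begin{equation}\label{goal}
y\in\acl(FC\XX J')\sm\acl(F\XX J').
\end{equation}

Take realizations $a_1,\ldots,a_n$ of $p$, with $n$ minimal, such that $y$ is algebraic over $FC\XX J_0a_1\ldots a_n$. Then $n\geq1$ and the $a_j$ are independent over $FC\XX J_0$. Let $J_1=J_0\cup\{a_1,\ldots,a_{n-1}\}$. Neither $y$ nor $a_n$ belongs to $\acl(FC\XX J_1)$.

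\emph{Case 1}. $y\notin\acl(F\XX J_1a_n)$. Then $J'=J_1\cup\{a_n\}$ satisfies~\eqref{goal}.

\emph{Case 2}. $y\in\acl(F\XX J_1a_n)$. By exchange, $a_n\in\acl(F\XX J_1y)$. The $b_i$ are independent over $\XX$ and $J_1$ is independent over $C\XX$, so the $b_i$ are independent over $\XX J_1$. Since $F$ is finite, $b_i\notin\acl(F\XX J_1)$ for some $i$. Take $c'$ as in~\eqref{tri} for $a'=a_n$ and this $i$, and let $J'=J_1\cup\{c'\}$. As $c'$ and $a_n$ are interalgebraic over $C$, the set $J'$ is admissible, $y\in\acl(FC\XX J')$ and $c'\notin\acl(FC\XX J_1)$.

Suppose $y\in\acl(F\XX J')$. Then $a_n\in\acl(F\XX J')$, and~\eqref{tri} gives $b_i\in\acl(F\XX J_1c')$. By exchange $c'\in\acl(F\XX J_1b_i)\subseteq\acl(FC\XX J_1)$, a contradiction. Hence~\eqref{goal} holds.
\end{proof}

\section{$H$-structures}

An independent set has at most one point in each $\sim$-class. If the class is infinite, no single formula detects the presence of that point, and this gives one more obstruction.

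\begin{prop}\label{infinite}
Assume $T$ is trivial and $\acl(a)\sm\acl(\emptyset)$ is infinite for some $a\in\MM$. Then $e(\HH/A)\neq o(\HH/A)$ for every small set $A$.
\end{prop}
\begin{proof}
Let $N\supseteq A$ be good and let $p\in S_1(N)$ be a non-algebraic extension of $\tp(a)$. Let $\mathcal C$ be the set of classes $[b]$ with $b\models p$ and $b\notin\acl(N\HH)$. All these classes are infinite. If $J$ is any set of representatives for $\mathcal C$, then $J$ is independent over $N\HH$ by triviality, and $p(\MM)\subseteq\acl(N\HH J)$. By Lemma~\ref{add} and Fact~\ref{known}(2), it is enough to choose $J$ so that $\HH\cup J$ is sparse.

Enumerate as $(Y_\alpha,\psi_\alpha)$, $\alpha<\lambda$, the pairs occurring in the definition of sparse. Before stage $\alpha$, a small set $J_\alpha$ of representatives has been chosen. Let $F$ be the set of parameters of $Y_\alpha$ and $\psi_\alpha$, and take $y\in Y_\alpha\sm\acl(FNJ_\alpha\HH)$. If $\models\psi_\alpha(y,\bar b)$, then $y\in\acl(F\bar b)\sm\acl(F)$, so by triviality some coordinate of $\bar b$ is in $[y]$. By compactness there is a finite $S\subseteq[y]$ such that every such $\bar b$ has a coordinate in $S$.

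If $[y]\in\mathcal C$, this class has no representative yet, and we choose one outside $S$. Otherwise we do nothing. In both cases the final set $\HH\cup J$ will be disjoint from $S$, so $y$ is the required witness for $(Y_\alpha,\psi_\alpha)$. After all $\lambda$ stages, choose the remaining representatives arbitrarily.
\end{proof}

\begin{theorem}\label{H}
For any geometric theory $T$, the following are equivalent:
\begin{enumerate}
\item $e(\HH)=o(\HH)$.
\item $e(\HH/A)=o(\HH/A)$ for some small set $A$.
\item $T$ is trivial, $T$ has the interior property, and $\acl(a)\sm\acl(\emptyset)$ is finite for every $a\in\MM$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{1} $\Rightarrow$ \emph{2} is immediate. \emph{2} $\Rightarrow$ \emph{3} follows from Propositions~\ref{nontrivial}, \ref{delete} and~\ref{infinite}.

\emph{3} $\Rightarrow$ \emph{1}. We follow the argument of \cite[Proposition 4.3]{CC}. Let $\HH'\in e(\HH)$, let $B$ be small and let $p\in S_1(B)$ be non-algebraic. Take an infinite definable $Y\subseteq p(\MM)$. By density, $p$ is realized in $\HH'$. If $a\models p$, then $[a]$ is finite, so $[a]=\chi(a,\MM)$ for some correspondence $\chi$. The same $\chi$ works for all realizations of $p$, since they are conjugate. As $\HH'$ is sparse, there is $a\in Y$ with $\chi(a,\MM)\cap\HH'=\emptyset$. Thus $a\notin[\HH']$ and $a\notin\acl(B)$, and triviality gives $a\notin\acl(B\HH')$. By Fact~\ref{known}(2), $\HH'$ is saturated.
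\end{proof}

\section{Lovely pairs}

For lovely pairs the predicate is a union of $\sim$-classes, and the size of these classes plays no role.

\begin{theorem}\label{P}
For any geometric theory $T$, the following are equivalent:
\begin{enumerate}
\item $e(\PP)=o(\PP)$.
\item $e(\PP/A)=o(\PP/A)$ for some small set $A$.
\item $T$ is trivial and has the weak interior property.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{1} $\Rightarrow$ \emph{2} is immediate. \emph{2} $\Rightarrow$ \emph{3} follows from Propositions~\ref{nontrivial} and~\ref{delete}.

\emph{3} $\Rightarrow$ \emph{1}. Let $\PP'\in e(\PP)$, let $B$ be small and let $p\in S_1(B)$ be non-algebraic. Take an infinite definable $Y\subseteq[p(\MM)]$. Density gives $y\in Y\cap\PP'$, and sparseness for the formula $x=z$ gives $y'\in Y\sm\PP'$. Let $a\sim y$ and $a'\sim y'$ realize $p$. Since $\PP'$ is algebraically closed, $a\in\PP'$ and $a'\notin\PP'$. By triviality $\acl(B\PP')=\acl(B)\cup\PP'$, and this set does not contain $a'$. By Fact~\ref{known}(2), $\PP'$ is saturated.
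\end{proof}

In a countable language the criterion simplifies.

\begin{prop}\label{countable}
A countable geometric theory with the weak interior property has the interior property.
\end{prop}
\begin{proof}
Let $p\in S_1(B)$ be non-algebraic. Let $Y\subseteq[p(\MM)]$ be infinite and definable over a small algebraically closed $C\supseteq B$. Let $\Omega$ be the compact space of non-algebraic types in $S_1(C)$ containing $x\in Y$. For a correspondence $\chi$, the types $\tp(y/C)\in\Omega$ such that $\chi(y,\MM)$ meets $p(\MM)$ form a closed set. These countably many closed sets cover $\Omega$. By Baire's theorem, after shrinking $Y$ we have one $\chi$ such that $\chi(y,\MM)$ meets $p(\MM)$ for all $y\in Y\sm C$.

Choose $y_0\in Y\sm C$ for which $m=|\chi(y_0,\MM)\cap p(\MM)|$ is least, and $\varphi\in p$ such that $|\chi(y_0,\MM)\cap\varphi(\MM)|=m$. Put
\[
Y_1=\{y\in Y\mid\ |\chi(y,\MM)\cap\varphi(\MM)|=m\},\qquad U=\chi(Y_1)\cap\varphi(\MM).
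\]
The set $U$ is $C$-definable and meets $[y_0]$, so it is infinite. By minimality of $m$, if $y\in Y_1\sm C$ then all elements of $\chi(y,\MM)\cap\varphi(\MM)$ realize $p$. Hence $U\sm C\subseteq p(\MM)$.

Finally, take a non-algebraic $q\in S_1(C)$ containing $x\in U$ and an infinite definable $Y_2\subseteq[q(\MM)]$. Then $[Y_2]\cap C=\emptyset$. Let $y\in Y_2$ be non-algebraic over $C$ and the parameters of $Y_2$, and let $\chi'$ be a correspondence such that $\chi'(y,\MM)$ meets $U$. Then $\chi'(Y_2)\cap U$ is an infinite definable subset of $U\sm C$.
\end{proof}

\begin{cor}
If $T$ is countable, $e(\PP)=o(\PP)$ if and only if $T$ is trivial and has the interior property.
\end{cor}

\begin{exone}
Countability is needed here. Let $G$ be the additive group of $2$-adic integers, ordered by some group embedding into $\mathbb R$. Let $T$ be the theory of $(G,<)$ with a function symbol for each translation and a predicate for each subgroup $2^nG$. These subgroups have finite index and their cosets are dense in the order, so quantifiers are eliminated as for dense linear orders. It follows that $\acl(B)=B+G$ and that $T$ is geometric and trivial.

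A non-algebraic $1$-type $p$ over $B=\acl(B)$ is given by a cut in $B$ and a coherent choice of a coset of each $2^nG$. Every infinite definable set meets two cosets of some $2^nG$, so the interior property fails. On the other hand, the set of realizations of the cut is closed under translations, and $G=\varprojlim G/2^nG$. So every realization of the cut has a translate realizing $p$, and $[p(\MM)]$ contains an interval. By Theorem~\ref{P}, $e(\PP)=o(\PP)$.
\end{exone}

\section{SU-rank one and o-minimal cases}\label{cases}

Following S.~Shelah~\cite{Sh}, $T$ has $\SOP_n$, for $n\geq3$, if there are a formula $\theta(\bar z,\bar z')$ and tuples $\bar d_i$ such that $\models\theta(\bar d_i,\bar d_j)$ for all $i<j<\omega$, while $\theta(\bar z_0,\bar z_1)\wedge\ldots\wedge\theta(\bar z_{n-1},\bar z_0)$ is inconsistent. It is shown in \cite[\S2]{Sh} that simple theories do not have $\SOP_3$.

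\begin{prop}\label{sop}
\leavevmode
\begin{enumerate}
\item The interior property implies the strict order property.
\item The weak interior property implies $\SOP_n$ for every $n\geq3$.
\end{enumerate}
\end{prop}
\begin{proof}
Again put $S^*=S$ in case 1 and $S^*=[S]$ in case 2. For $\alpha<(2^{|T|})^+$ we build an increasing chain of non-algebraic types $p_\alpha\in S_1(B_\alpha)$ over small algebraically closed sets, and infinite definable sets $Y_\alpha\subseteq p_\alpha(\MM)^*$. Start with any such $p_0$ and take unions at limits. Given $p_\alpha$, the hypothesis provides $Y_\alpha$. Let $B_{\alpha+1}$ contain $B_\alpha$, the parameters of $Y_\alpha$ and a point of $Y_\alpha$. Choose $y\in Y_\alpha\sm B_{\alpha+1}$ and $a\models p_\alpha$ with $y\in\{a\}^*$, and let $p_{\alpha+1}=\tp(a/B_{\alpha+1})$. Then $p_{\alpha+1}(\MM)\subseteq Y_\alpha^*$. Since $Y_\alpha^*\cap B_\alpha=\emptyset$, we obtain
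\[
Y_\alpha\subseteq Y_\beta^*\quad\text{and}\quad Y_\beta\not\subseteq Y_\alpha^*\qquad\text{for }\beta<\alpha.
\]

In case 1 this is a strictly decreasing chain. Infinitely many of its members are defined by instances of one formula, which has the strict order property.

In case 2, compactness gives correspondences $\chi_{\beta\alpha}$ with $Y_\alpha\subseteq\chi_{\beta\alpha}(Y_\beta)$. By the Erd\H{o}s--Rado theorem there is a subsequence $(\varphi(\MM,\bar d_i)\mid i<\omega)$ using a single formula $\varphi$ and a single correspondence $\chi$. Let $\theta(\bar z,\bar z')$ say that
\[
\varphi(\MM,\bar z')\subseteq\chi(\varphi(\MM,\bar z))\quad\text{and}\quad\varphi(\MM,\bar z)\not\subseteq\chi^{n-1}(\varphi(\MM,\bar z')),
\]
where $\chi^{n-1}$ is the $(n-1)$-fold composition. Then $\models\theta(\bar d_i,\bar d_j)$ for $i<j$. In a $\theta$-cycle $\bar z_0,\ldots,\bar z_{n-1},\bar z_0$, the last $n-1$ steps give $\varphi(\MM,\bar z_0)\subseteq\chi^{n-1}(\varphi(\MM,\bar z_1))$, contrary to the first step.
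\end{proof}

Together with Theorems~\ref{H} and~\ref{P} and Proposition~\ref{countable}, this gives the next corollary. Item 1 extends \cite[Theorem 3.1]{CC}, and item 2 contains the conjecture stated after \cite[Proposition 5.8]{CC}.

\begin{cor}
Let $T$ be geometric and let $A$ be any small set.
\begin{enumerate}
\item If $T$ does not have the strict order property, then $e(\HH/A)\neq o(\HH/A)$. If moreover $T$ is countable, then $e(\PP/A)\neq o(\PP/A)$.
\item If $\SOP_n$ fails in $T$ for some $n\geq3$, then $e(\PP/A)\neq o(\PP/A)$. In particular this holds if $T$ is simple, and hence if $T$ has $\SU$-rank one.
\end{enumerate}
\end{cor}

\begin{cor}
Let $T$ be the theory of a densely ordered o-minimal structure.
\begin{enumerate}
\item $e(\PP)=o(\PP)$ if and only if $T$ is trivial.
\item $e(\HH)=o(\HH)$ if and only if $T$ is trivial and $\dcl(a)\sm\dcl(\emptyset)$ is finite for every $a\in\MM$.
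\end{enumerate}
\end{cor}
\begin{proof}
Here $\acl=\dcl$. A non-algebraic $1$-type over a small model is determined by its cut, and by saturation the cut contains an interval. So $T$ has the interior property, and Theorems~\ref{H} and~\ref{P} apply.
\end{proof}

Sufficiency in item 1 is \cite[Proposition 5.10]{CC}. Sufficiency in item 2 was proved in \cite[Proposition 4.3]{CC} when $\dcl$ is given by finitely many unary functions.

\begin{ex}
The following theories are trivial and eliminate quantifiers.
\begin{enumerate}
\item $\Th(\mathbb Q,<,x\mapsto x+1)$ is o-minimal and $[a]=a+\mathbb Z$. Thus $e(\PP)=o(\PP)$ but $e(\HH)\neq o(\HH)$.
\item In the generic pair of linear orders, a non-algebraic $1$-type is given by two cuts, and an interval of one order meets an interval of the other in an infinite set. Both equalities hold.
\item The ordered random graph has the strict order property and $\acl(B)=B$ for all $B$. No infinite definable set consists of common neighbours of a given infinite set. Both equalities fail.
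\end{enumerate}
\end{ex}

\section{General case}\label{general}

We return to arbitrary relations. The closest earlier work we know is that of J.~Baldwin and S.~Shelah~\cite{BS} on models that omit a prescribed type and have a saturated reduct. They relate the Hanf number of this property to the L\"owenheim number of second-order logic. For Zambella's question no type is prescribed, so we need theories in which every possible failure of saturation is under control. We build them from a standard example of stability theory, a vector space over $\mathbb F_2$ with countably many named linear functionals.

Let $I$ be a countably infinite set and let $K=\mathbb F_2^I$, with the product topology. Let $K_0$ be the dense subspace of vectors with finite support, and let $u$ be the constant vector $1$. A family of non-empty subsets of $K$ is \emph{compact} if it is the family of sections $R_x$, $x\in X$, of a closed set $R\subseteq X\times K$, where $X$ is compact, metrizable and zero-dimensional. It is \emph{$\sigma$-compact} if it is a countable union of compact families.

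\begin{prop}\label{code}
Let $\FF$ be a $\sigma$-compact family. There are a complete theory $T$, in a countable language of unary predicates, and a saturated ternary relation $\DD$ on its monster model $\MM$, with the following properties.
\begin{enumerate}
\item The orbits contained in $e(\DD)$ correspond bijectively to the dense linear subspaces of $K$ that meet every member of $\FF$. The orbit $o(\DD)$ corresponds to $K$.
\item There is $a\in\MM$ such that $u$ belongs to the subspace corresponding to any member of $e(\DD/a)$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\FF$ as a countable union of compact families. Add each non-empty clopen $U\subseteq K$ as a further family, indexed by a single point $x_U$. Let $X$ be the one-point compactification of the disjoint union of all the index spaces. Let $R\subseteq X\times K$ be the union of the given closed sets and $\{\infty\}\times K$. Then $R$ is closed, and a subspace meets all sections of $R$ if and only if it is dense and meets all members of $\FF$. Write $R=\bigcap_nR^n$, where $X\times K=R^0\supseteq R^1\supseteq\ldots$ are clopen.

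The language $L$ has unary predicates $V$, $S_O$ and $W_{O,n}$, for clopen $O\subseteq X$ and $n<\omega$. Suppose we are given a map $\sigma\colon S\to X$ such that $\sigma^{-1}(O)$ is infinite for all non-empty clopen $O$, and a linear map $\rho\colon V\to K$ of $\mathbb F_2$-spaces with dense image. Let $M(\sigma,\rho)$ be the $L\cup\{D\}$-structure on the disjoint union of $S$, $V$ and $S\times V$ in which the predicate $V$ names $V$ and
\begin{align*}
S_O&=\sigma^{-1}(O),\\
W_{O,n}&=\{(s,v)\mid\sigma(s)\in O,\ (\sigma(s),\rho(v))\in R^n\},\\
D&=\{(v,v',v+v')\mid v,v'\in V\}\cup\{(s,v,(s,v))\mid s\in S,\ v\in V\}.
\end{align*}

\emph{Step 1. Up to isomorphism, these structures are the models of a first-order theory $T'$.} Let $U\subseteq K$ be non-empty and clopen. The point $x_U$ is isolated, and by compactness $R^n_{x_U}=U$ for some $n$. So in every $M(\sigma,\rho)$ the set $\rho^{-1}(U)$ is defined by the formula
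\[
\delta_U(v):\quad\exists s\,\exists w\,(D(s,v,w)\wedge W_{\{x_U\},n}(w)).
\]
Let $\delta_\emptyset$ be $v\neq v$. The axioms of $T'$ are the following.
\begin{itemize}
\item $S_X$, $V$ and $W_{X,0}$ partition the universe. The relation $D$ is the union of the graph of a group law of exponent $2$ on $V$ and the graph of a bijection $S_X\times V\to W_{X,0}$.
\item $O\mapsto S_O$ and $U\mapsto\delta_U$ are Boolean embeddings of the clopen algebras into the power sets of $S_X$ and $V$, and $S_O$ is infinite for $O\neq\emptyset$.
\item If $i\in I$ and $U=\{k\mid k(i)=0\}$, then $\delta_U$ defines a subgroup of index $2$.
\item If $(O\times K)\cap R^n$ is the finite union of the clopen boxes $O_j\times U_j$, then the bijection maps $\bigcup_jS_{O_j}\times\delta_{U_j}$ onto $W_{O,n}$.
\end{itemize}
They hold in every $M(\sigma,\rho)$. Conversely, in any model the two embeddings determine maps $\sigma$ and $\rho$ by Stone duality, and $\rho$ has dense image. The remaining axioms say that $\rho$ is linear and that the model is a copy of $M(\sigma,\rho)$. The formulas $\delta_U$ also show that the subspace $G=\rho(V)$ is an isomorphism invariant.

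\emph{Step 2. $T'$ is complete.} Call $M(\sigma,\rho)$ \emph{full} if $\ker\rho$ and all the sets $\sigma^{-1}(x)$, $x\in X$, have cardinality $\lambda$. Since $V\cong G\oplus\ker\rho$, for each dense subspace $G$ there is exactly one full model with invariant $G$, up to isomorphism. Every fibre of $\sigma$ or $\rho$, over any point of $X$ or $K$, is the intersection of a decreasing sequence of infinite $L\cup\{D\}$-definable sets. So a saturated model of $T'$ of cardinality $\lambda$ is full and has $G=K$. There is only one such model, and $T'$ has no finite models. Hence $T'$ is complete. Let $(\MM,\DD)$ be this saturated model and let $T$ be the theory of its $L$-reduct $\MM$.

\emph{Step 3. The $L$-reduct of $M(\sigma,\rho)$ is isomorphic to $\MM$ if and only if $M(\sigma,\rho)$ is full and $G$ meets all sections of $R$.} All predicates of $L$ are unary, and their non-empty Boolean combinations are infinite. So a model of $T$ is isomorphic to $\MM$ exactly when each $1$-type over $\emptyset$ has $\lambda$ realizations in it. These types can be read off from $\MM$. In $M(\sigma,\rho)$ their sets of realizations are
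\[
V,\qquad\sigma^{-1}(x),\qquad\sigma^{-1}(x)\times\rho^{-1}(Q),
\]
where $x\in X$ and $Q$ is either $R_x$ or a non-empty set $R^n_x\sm R^{n+1}_x$. The latter sets are clopen, so they are sections of $R$ too. Since $|K|<\lambda$, the sets of the first two kinds all have cardinality $\lambda$ if and only if the model is full. In that case a set of the third kind has cardinality $\lambda$ if and only if $G\cap Q\neq\emptyset$. This proves Step 3.

The orbits in $e(\DD)$ correspond to the isomorphism types of models of $T'$ whose $L$-reduct is isomorphic to $\MM$. So item 1 follows from Steps 2 and 3. For item 2, take $a$ with $\rho(a)=u$ in $(\MM,\DD)$. The formulas $\delta_U(a)$, for $u\in U$, ensure that $\rho(a)=u$ in $(\MM,\DD')$ for every $\DD'\in e(\DD/a)$.
\end{proof}

The first application is the conjecture stated after \cite[Remark 1.5]{CC}. By Theorems~\ref{H} and~\ref{P}, neither $H$-structures nor lovely pairs could provide an example.

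\begin{theorem}\label{param}
There are a countable theory $T$, a ternary relation $\DD$ on its monster model and an element $a$ such that $e(\DD/a)=o(\DD/a)$ and $e(\DD)\neq o(\DD)$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{code} to the compact family of all sets $\{k,k+u\}$, $k\in K$. A subspace $G$ meets all of them if and only if $G+\mathbb F_2u=K$. If such a $G$ contains $u$, then $G=K$. So all members of $e(\DD/a)$ are saturated, and $e(\DD/a)=o(\DD/a)$ by Fact~\ref{sat}. On the other hand, a hyperplane that contains $K_0$ but not $u$ gives a second orbit in $e(\DD)$.
\end{proof}

The second application uses a classical result of W.~Sierpi\'nski~\cite{Si}, whose short proof we recall.

\begin{lemma}\label{sierpinski}
The continuum hypothesis holds if and only if there are partial functions $f_n\colon2^\omega\to2^\omega$, $n<\omega$, such that for all $x,y\in2^\omega$ there is $n$ with $f_n(x)=y$ or $f_n(y)=x$.
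\end{lemma}
\begin{proof}
If $2^\omega$ is well ordered in type $\omega_1$, let $(f_n(x)\mid n<\omega)$ list the elements $y\leq x$. Conversely, suppose that the functions exist and $2^{\aleph_0}>\aleph_1$. Take $B\subseteq2^\omega$ of size $\aleph_1$ and $y\notin\bigcup_nf_n(B)$. Then $B\subseteq\{f_n(y)\mid n<\omega\}$, which is impossible.
\end{proof}

\begin{theorem}\label{CH}
There are explicit countable complete theories $T\subseteq T'$, where the language of $T$ consists of unary predicates and that of $T'$ has one additional ternary predicate, such that the monster model $(\MM,\DD)$ of $T'$ satisfies
\[
e(\DD)=o(\DD)\quad\text{if and only if}\quad2^{\aleph_0}>\aleph_1.
\]
\end{theorem}
\begin{proof}
Let $I$ be the set of triples $(n,s,t)$, where $n<\omega$ and $s,t$ are finite binary strings of the same length. For $n<\omega$ and $x,y\in2^\omega$, let $k_{n,x,y}\in K$ be the characteristic function of $\{(n,x{\restriction}m,y{\restriction}m)\mid m<\omega\}$. These sets are infinite and pairwise almost disjoint, and any finite union of them has infinite complement. Hence $u$ and the vectors $k_{n,x,y}$ are linearly independent modulo $K_0$. If we put $k_{\omega,x,y}=0$, the map $(n,x,y)\mapsto k_{n,x,y}$ is continuous on the compact space $(\omega+1)\times2^\omega\times2^\omega$.

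Let $\FF$ consist of the sets
\begin{itemize}
\item[(a)] $\{k,k+u\}$, for $k\in K$;
\item[(b)] $\{k_{n,x,y},k_{n,x,z}\}$, for $n<\omega$ and $x,y,z\in2^\omega$ with $y\neq z$;
\item[(c)] $\{u+k_{n,x,y}\mid n\leq\omega\}\cup\{u+k_{n,y,x}\mid n\leq\omega\}$, for $x,y\in2^\omega$.
\end{itemize}
The families (a) and (c) are compact, and so is the part of (b) obtained by fixing $n$ and $m$ and requiring $y(m)\neq z(m)$. Indeed, in each case the relation $R$ is the union of two continuous images of a compact space. So $\FF$ is $\sigma$-compact. Let $T$ and $T'$ be the theories of Proposition~\ref{code}. Then $e(\DD)\neq o(\DD)$ if and only if some proper dense subspace of $K$ meets every member of $\FF$.

The proper subspaces meeting all sets (a) are the kernels of the linear maps $\ell\colon K\to\mathbb F_2$, not necessarily continuous, with $\ell(u)=1$. Given such an $\ell$, put
\[
f_n=\{(x,y)\mid\ell(k_{n,x,y})=1\}\qquad(n<\omega).
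\]
Then $\ker\ell$ meets all sets (b) if and only if every $f_n$ is a partial function. It meets all sets (c) if and only if for all $x,y$ some $f_n$ contains $(x,y)$ or $(y,x)$. By Lemma~\ref{sierpinski}, $e(\DD)\neq o(\DD)$ implies the continuum hypothesis.

Conversely, assume the continuum hypothesis and take functions $f_n$ as in the lemma. By linear independence modulo $K_0$, there is a linear $\ell$ that vanishes on $K_0$, has $\ell(u)=1$, and has $\ell(k_{n,x,y})=1$ exactly when $f_n(x)=y$. Its kernel is a proper dense subspace meeting every member of $\FF$.
\end{proof}

\begin{remark}
In this example, take for $R^n$ the union of the cells meeting $R$ in the $n$-th member of a fixed refining sequence of finite partitions of $X\times K$ into basic clopen boxes, chosen so as to separate points. Whether such a box meets $R$ is a condition on finite binary strings. So $T$ and $T'$ are the same sets of sentences in all forcing extensions. The continuum hypothesis and its negation can both be forced by small partial orders, which keep $\lambda$ inaccessible. Therefore no property of the pair $(T,\Th(\MM,\DD))$ that is invariant under forcing can be provably equivalent to $e(\DD)=o(\DD)$, even for countable theories $T$ of unary predicates.

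For a countable geometric theory, in contrast, Remark~\ref{local} and Proposition~\ref{countable} turn the criteria of Theorems~\ref{H} and~\ref{P} into $\Pi^1_1$ conditions on $T$, and these are absolute.
\end{remark}

\end{document}
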